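\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\ldimB}{\underline{\dim}_{\mathrm B}}
\newcommand{\udimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\udimMB}{\overline{\dim}_{\mathrm{MB}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\bk}{\mathbf k}

\title[The zeta-star derivative by counting]{A counting approach to the derivative of the zeta-star correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

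\begin{abstract}
Let $D$ be the right derivative of the zeta-star correspondence in binary
coordinates. J.~Li proved that the graph of $D$ has Hausdorff, packing and
modified upper box dimension $\log_2(8/3)$, and determined the jumps, the
upper right Dini derivative and the H\"older spectrum of $D$. We give a
short elementary proof of all four results.

Li's lower bound for the dimension rests on Hochman's theorem and on exact
dimensionality. We replace both by a count of binary words read in base
$3/2$. A maximal matching produces many pairs of words at nearly the same
distance. Pairs placed in disjoint windows of digits produce approximate
arithmetic progressions covering almost all words, and these force half of
the words to be evenly spread. No entropy, Fourier analysis or ergodic
theory is used. The analytic estimates, including the formula for $D$, come
from the monotonicity of one family of sums over nonincreasing integer
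sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The zeta-star correspondence matches binary expansions with limits of
multiple zeta-star values. Its right derivative is a rough function which,
on a small dyadic interval, resembles the function that reads a binary
expansion in base $3/2$. The dimension of its graph therefore depends on
how evenly these readings are distributed, a question that has so far been
answered by quoting substantial theorems on Bernoulli convolutions. The aim
of this paper is to answer it by finite counting, and to obtain a
self-contained proof of the main results of Li \cite{Li26}.

\subsection{Star values and their binary parametrization}

An index $\bk=(k_1,\ldots,k_r)$ of positive integers is admissible when
$k_1\ge2$. Put $K_j=k_1+\cdots+k_j$, call $K_r$ the weight, and set
\[
 \zeta^\star(\bk)=\sum_{n_1\ge\cdots\ge n_r\ge1}
 \frac1{n_1^{k_1}\cdots n_r^{k_r}},
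 \qquad \beta^f(\bk)=\sum_{j=1}^r2^{-K_j}.
\]
By work of Li \cite{Li23} and, independently, of Hirose, Murahara and
Onozuka \cite{HMO}, there is a continuous increasing bijection
$\Phi:[0,1/2]\to[1,+\infty]$ such that
\begin{equation}\label{eq:Phi}
 \Phi\bigl(\beta^f(\bk)\bigr)=\zeta^\star(\bk),
 \qquad
 \Phi\Bigl(\sum_{j\ge1}2^{-K_j}\Bigr)
 =\lim_{r\to\infty}\zeta^\star(k_1,\ldots,k_r)
\end{equation}
for finite and for infinite admissible indices, respectively. This is the
zeta-star correspondence. We take it as the definition of $\Phi$ and assume
nothing else about star values.

\subsection{The derivative and earlier work}

Our subject is the right derivative
\[
 D(y)=\partial_+\Phi(y),\qquad 0<y<1/2.
\]
Its existence and a series for it were obtained in \cite{HMO}. The four
theorems below were proved in \cite{Li26}. The deepest is
Theorem~\ref{thm:dim}. Its proof there uses Hochman's theorem \cite{Ho} to
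show that the Bernoulli convolution with parameter $2/3$ has dimension one.
It then transfers this to the graph by means of Feng--Hu exact
dimensionality \cite{FH}, the ergodic theorem and the Borel--Cantelli
lemma. The H\"older spectrum is obtained from the mass transference
principle \cite{BV}. The link between such graphs and Bernoulli
convolutions goes back to Przytycki and Urba\'nski \cite{PU}.

Other results could take the place of Hochman's theorem. Among them are
Shmerkin's $L^q$ theorem \cite{Sh}, the variance summation method of Kittle
and Kogler \cite{KK25}, and the recent solutions of the exact overlaps
conjecture \cite{KK26,OA}. The authors of \cite{KK26} also report an
eight-page proof of Hochman's theorem in their supplementary material. By
Fourier methods, Banthia obtained an $L^2$ density at $2/3$, and Cheng,
Fang, Ma and Zhang \cite{CFMZ} treated all rational parameters in
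$(1/2,1)$. (We know that supplement and Banthia's preprint only through the
accounts in \cite{KK26,CFMZ}.) Li and Zhao \cite{LZ} used the theorems of
Shmerkin and Banthia, among others, to find the dimension of every fiber of
$D$, which gives the lower bound for the graph again. Each of these routes
leaves the main difficulty inside a quoted theorem. None of them is used
here.

\subsection{Main results}

Let $\CC$ be the set of non-dyadic points of $(0,1/2)$, and put
\[
 \lambda=\frac23,\qquad h_*=\log_2\frac32,\qquad s_*=\log_2\frac83 .
\]
The first two theorems describe the one-sided behavior of $D$.

\begin{theorem}\label{thm:cont}
At every point of $(0,1/2)$ the function $D$ is finite and
right-continuous. Its set of continuity points is $\CC$. If
$y=\beta^f(\bk)$ and $\bk=(k_1,\ldots,k_r)$ has weight $M$, then the left
limit $D(y^-)$ exists in $(0,+\infty]$, and
\begin{equation}\label{eq:jump}
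 D(y^-)-D(y)=2^M\sum_{n_1\ge\cdots\ge n_r\ge3}
 \frac{n_r-2}{n_1^{k_1}\cdots n_r^{k_r}}\ \ge\ \lambda^M.
\end{equation}
In particular $D(y-2^{-M-i})\to D(y^-)$ as $i\to\infty$. The series
diverges if and only if $\bk=(2,1,\ldots,1)$, that is, $y=1/2-2^{-M}$.
\end{theorem}

\begin{theorem}\label{thm:dini}
At each $y\in(0,1/2)$,
\[
 \limsup_{h\to0^+}\frac{D(y+h)-D(y)}h=+\infty .
\]
Thus $D$ has a finite right or two-sided derivative at no point.
\end{theorem}

For a binary word $w$ of length $|w|$, put $x_w=\sum_jw_j2^{-j}$ and
$I_w=[x_w,x_w+2^{-|w|})\cap(0,1/2)$. We call $w$ \emph{regular} if it starts
with $0$ and has at least five zeros. Unlike \cite{Li26}, we do not require
its last digit to be $1$. Let $\Gamma_D$, $\Gamma_D(w)$ and $\Gamma_{D,L}$
be the graphs of $D$ over $(0,1/2)$, $I_w$ and $(0,2^{-L})$. We write
$\dimH$, $\dimP$, $\ldimB$ and $\udimB$ for Hausdorff, packing, lower box
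and upper box dimension. The modified upper box dimension $\udimMB E$ is
the infimum of $\sup_i\udimB E_i$ over countable covers of $E$ by bounded
sets $E_i$.

\begin{theorem}\label{thm:dim}
We have $\dimH\Gamma_D=\dimP\Gamma_D=\udimMB\Gamma_D=s_*$. Moreover:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For each regular word $u$, the set $\Gamma_D(u)$ is bounded, and its
Hausdorff, lower box and upper box dimensions equal $s_*$.
\item $\dimH\Gamma_{D,L}=s_*$ for all integers $L\ge1$. For $L\ge5$, the
set $\Gamma_{D,L}$ is bounded and both of its box dimensions equal $s_*$.
\end{enumerate}
\end{theorem}

For $y\in\CC$, let $h_D(y)$ be the supremum of the $h\ge0$ such that
$D(z)-D(y)=O(|z-y|^h)$ as $z\to y$. Put
\[
 \delta_n(y)=\operatorname{dist}(y,2^{-n}\Z),\qquad
 \tau_2(y)=\limsup_{n\to\infty}\frac{-\log_2\delta_n(y)}n\in[1,+\infty].
\]

\begin{theorem}\label{thm:holder}
For all $y\in\CC$ we have $h_D(y)=h_*/\tau_2(y)$, where $h_*/\infty=0$. The
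set $\{y\in\CC:h_D(y)=h\}$ is empty for $h>h_*$. For $0\le h\le h_*$ it is
dense and uncountable, and its Hausdorff dimension is $h/h_*$. For $h=h_*$
it has full Lebesgue measure.
\end{theorem}

\subsection{Method, sources of the ideas, and organization}

Write $U(w)=\sum_jw_j\lambda^j$. The key fact,
Proposition~\ref{prop:spread}, is that for half of the words of length $n$
the values $U(w)$ are almost evenly spread at scale $\lambda^n$. It is
proved in three steps.
\begin{enumerate}
\item The $2^\ell$ values $U(v)$ with $|v|=\ell$ are $3^{-\ell}$-separated.
Hence a fixed proportion of them can be matched in pairs at a common scale,
far below $\lambda^\ell$.
\item Pairs of very different lengths can be shifted to one prescribed
scale while occupying disjoint digits. Switching them one at a time
arranges almost all words into long approximate progressions.
\item Only a few terms of such a progression can lie in overcrowded
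intervals. So a typical word is rarely overcrowded.
\end{enumerate}
Concatenating the evenly spread words gives a measure on the graph to which
the mass distribution principle applies directly. This removes the need for
exact dimensionality and the ergodic theorem.

Several ideas are borrowed. Extracting a maximal family of pairs at a given
scale appears in Varj\'u's work \cite{Va}, where it is analyzed with
entropy. Accumulating contributions of disjoint digit blocks at one scale
is the strategy of \cite{Va,KK25,KK26}. Switching one term at a time
recalls Erd\H os's treatment of the Littlewood--Offord problem \cite{Er},
and passing to a subsystem of long words is a standard device; see for
instance \cite{MS}. From \cite{Li26} we take the separation of the
summation value $3$ from the larger values, the decay estimate in
Lemma~\ref{lem:A}, the digit change behind Theorem~\ref{thm:dini}, and the
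test by jumps in Proposition~\ref{prop:exponent}. All of these are proved
below. Our contribution is the counting argument and the derivation of both
contraction rates, and of the formula for $D$, from monotonicity.

Besides \eqref{eq:Phi}, we quote only textbook facts from \cite{Fa}. These
are the relations $\dimH\le\ldimB\le\udimB$ and $\dimH\le\dimP=\udimMB$,
and the mass distribution principle: if a Borel probability measure $\mu$
on $\R^d$ satisfies $\mu(E)\le C(\operatorname{diam}E)^s$ for all Borel
sets of small diameter, then every Borel set of positive $\mu$-measure has
Hausdorff dimension at least $s$.

Section~\ref{sec:paths} introduces the path sums, and
Section~\ref{sec:rates} uses them to compute and estimate $D$.
Theorems~\ref{thm:cont} and~\ref{thm:dini} are proved in
Section~\ref{sec:limits}, Theorem~\ref{thm:dim} in Section~\ref{sec:dim},
and Theorem~\ref{thm:holder} in Section~\ref{sec:holder}.

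\section{Star sums as sums over paths}\label{sec:paths}

\subsection{Path sums}

For $\omega=(\omega_j)_{j\ge1}\in\{0,1\}^\N$ put
\[
 X(\omega)=\sum_{j\ge1}\omega_j2^{-j},\qquad
 U(\omega)=\sum_{j\ge1}\omega_j\lambda^j\in[0,2].
\]
The \emph{canonical} expansion of $y\in[0,1/2)$ is the unique $\omega$ with
infinitely many zeros and $X(\omega)=y$. All its sufficiently long prefixes
are regular.

An \emph{$\omega$-path} is a sequence of positive integers
$m_1\ge m_2\ge\cdots$ such that $m_{j+1}=m_j$ whenever $\omega_j=0$. Every
path is eventually constant. For an integer $q\ge1$ define
\[
 Z_q(\omega)=\sum_{\substack{\omega\text{-paths}\\ \text{with limit }q}}\
 \prod_{j\ge1}\frac q{m_j}\ \in[1,+\infty].
\]
For $m\ge q$, let $Z_{q,m}(\omega)$ be the part of this sum with $m_1=m$.
We shall see that $Z_1$ represents $\Phi$ and $Z_2$ represents $D$, while
$Z_3$ and $Z_4$ control the error terms.

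\begin{lemma}\label{lem:Z}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Changing zeros of $\omega$ to ones does not decrease $Z_q$ or
$Z_{q,m}$.
\item We have $Z_{q,q}=1$ and $Z_{2,3}=U$. For $m>q$, we have
$Z_{q,m}(0^\infty)=0$ and $Z_{q,m}(1^\infty)=\binom{m-1}{q-1}$.
\item If $\omega_1=0$, then $\Phi(X(\omega))=Z_1(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The change can only enlarge the set of paths.

(ii) The only path from $q$ to $q$ is constant, and so is every
$0^\infty$-path. A path from $3$ to $2$ drops at one position $j$ with
$\omega_j=1$, and contributes $\lambda^j$. A $1^\infty$-path from $m$ to
$q$ is determined by the multiplicities of $q+1,\ldots,m$, which are
arbitrary except that $m$ must occur. Summing geometric series gives
\[
 Z_{q,m}(1^\infty)=\frac qm\prod_{n=q+1}^m\Bigl(1-\frac qn\Bigr)^{-1}
 =\frac qm\binom mq=\binom{m-1}{q-1}.
\]

(iii) Let $K_1<K_2<\cdots$ be the positions of the ones, and put $K_0=0$
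and $k_i=K_i-K_{i-1}$. A path takes a constant value $n_i$ on each block
$(K_{i-1},K_i]$. So the paths that equal $1$ after position $K_r$
contribute $\zeta^\star(k_1,\ldots,k_r)$ to $Z_1(\omega)$. Now apply
\eqref{eq:Phi}, with monotone convergence if there are infinitely many
ones. For $\omega=0^\infty$ both sides equal $1$.
\end{proof}

\subsection{Coefficients of a prefix}

For a word $w$ of length $N$ and $m\ge1$, put
\[
 A_m(w)=\sum\ \prod_{j=1}^N\frac2{m_j}.
\]
The sum is over $m_1\ge\cdots\ge m_{N+1}=m$ with $m_{j+1}=m_j$ whenever
$w_j=0$. Cutting a path at position $N+1$ gives
\begin{equation}\label{eq:split}
 Z_q(w\omega)=\Bigl(\frac q2\Bigr)^N\sum_{m\ge q}A_m(w)\,Z_{q,m}(\omega).
\end{equation}
In particular, by Lemma~\ref{lem:Z}(ii),
\begin{equation}\label{eq:moment}
 \sum_{m\ge q}\binom{m-1}{q-1}A_m(w)=\Bigl(\frac2q\Bigr)^NZ_q(w1^\infty).
\end{equation}

\begin{lemma}\label{lem:A}
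If $w$ starts with $0$ and has $e$ zeros, then $A_m(w)\asymp m^{-e}$ for
$m\ge1$, with constants depending on $w$. Hence $Z_q(w1^\infty)$ is finite
if and only if $e>q$.
\end{lemma}

\begin{proof}
We have $A_m(0)=2/m$ and
\begin{equation}\label{eq:rec}
 A_m(w0)=\frac2mA_m(w),\qquad A_m(w1)=\sum_{n\ge m}\frac2nA_n(w).
\end{equation}
Since $\sum_{n\ge m}n^{-e-1}\asymp m^{-e}$ for $e\ge1$, the first claim
follows by induction on $|w|$. The second follows from \eqref{eq:moment}.
\end{proof}

\section{Two contraction rates and the derivative}\label{sec:rates}

From now on write $F=Z_2$.

\subsection{The leading term on a cylinder}

\begin{proposition}\label{prop:cyl}
Let $u$ be regular. There is $C=C(u)$ such that, for every word $w$ of
length $N$ beginning with $u$ and every $\omega$,
\begin{equation}\label{eq:cyl}
 0\le F(w\omega)-A_2(w)-A_3(w)U(\omega)\le C2^{-N},
 \qquad \lambda^N\le A_3(w)\le C\lambda^N .
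\end{equation}
In particular, $F$ is bounded on the sequences beginning with $u$, and its
oscillation on those beginning with $w$ is $O_u(\lambda^N)$.
\end{proposition}

\begin{proof}
For $q\le4$, Lemmas~\ref{lem:Z}(i) and~\ref{lem:A} give
$Z_q(w1^\infty)\le Z_q(u1^\infty)<\infty$. So the left side of
\eqref{eq:moment} is $O_u((2/q)^N)$. The case $q=3$ gives
$A_3(w)=O_u(\lambda^N)$, and the constant sequence $3$ gives
$A_3(w)\ge\lambda^N$. By \eqref{eq:split} and Lemma~\ref{lem:Z}, the
difference in \eqref{eq:cyl} equals
\[
 \sum_{m\ge4}A_m(w)Z_{2,m}(\omega)
 \le\sum_{m\ge4}(m-1)A_m(w)
 \le3\sum_{m\ge4}\binom{m-1}3A_m(w),
\]
which is $O_u(2^{-N})$ by the case $q=4$.
\end{proof}

\subsection{The formula for the derivative}

The following is equivalent to the series of \cite{HMO}.

\begin{proposition}\label{prop:D}
If $\omega$ is the canonical expansion of $y\in(0,1/2)$, then
$D(y)=F(\omega)<\infty$. The function $D$ is right-continuous, and it is
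continuous at each point of $\CC$.
\end{proposition}

\begin{proof}
Let $g(z)$ be the value of $F$ at the canonical expansion of $z$. Choose a
regular prefix $u$ of $\omega$. By Proposition~\ref{prop:cyl}, $g$ is
bounded on $J=[x_u,x_u+2^{-|u|})$ and oscillates by $O_u(\lambda^N)$ on
each dyadic interval $[x_w,x_w+2^{-N})\subset J$. So $g$ is
right-continuous on $J$ and continuous at its non-dyadic points.

For such a word $w$, Lemma~\ref{lem:Z} and \eqref{eq:split} with $q=1$ give
\[
 2^N\bigl(\Phi(x_w+2^{-N})-\Phi(x_w)\bigr)
 =2^N\bigl(Z_1(w1^\infty)-Z_1(w0^\infty)\bigr)=\sum_{m\ge2}A_m(w).
\]
This number lies between $F(w0^\infty)=A_2(w)$ and
$F(w1^\infty)=\sum_{m\ge2}(m-1)A_m(w)$. It therefore differs from the mean
of $g$ on $[x_w,x_w+2^{-N})$ by $O_u(\lambda^N)$. Summing over $w$ and
letting $N\to\infty$, we get $\Phi(b)-\Phi(a)=\int_a^bg$ for dyadic $a<b$
in $J$. By continuity this holds for all $a<b$ in $J$. Since $g$ is
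right-continuous, $\partial_+\Phi=g$ on $J$.
\end{proof}

\section{Left limits and Dini derivatives}\label{sec:limits}

\subsection{The jump at a dyadic point}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
In view of Proposition~\ref{prop:D}, only the left limits at dyadic points
remain. Every dyadic $y\in(0,1/2)$ is $\beta^f(\bk)$ for an admissible
$\bk$. Write its canonical expansion as $p10^\infty$, where $|p|=M-1$. If
$y-2^{-M-i}\le z<y$, the canonical expansion of $z$ begins with $p01^i$, so
\[
 F(p01^i0^\infty)\le D(z)\le F(p01^\infty).
\]
A path has finitely many drops, so the left side increases to the right
side as $i\to\infty$. Thus $D(y^-)=F(p01^\infty)$. By
\eqref{eq:split}--\eqref{eq:rec},
\[
 D(y^-)=\sum_{m\ge2}(m-1)A_m(p0),\qquad
 D(y)=A_2(p1)=\sum_{m\ge2}A_m(p0)<\infty .
\]
The jump is therefore $\sum_{m\ge3}(m-2)A_m(p0)$. This is the series in
\eqref{eq:jump}, because
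\[
 A_m(p0)=2^M\sum_{n_1\ge\cdots\ge n_r=m}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
The term $m=3$ is at least $\lambda^M$, so $y$ is a discontinuity. The word
$p0$ has $M-r+1$ zeros, so by Lemma~\ref{lem:A} the series converges or
diverges with $\sum_mm^{-(M-r)}$. It diverges exactly when $M-r=1$. This
means $\bk=(2,1,\ldots,1)$, or equivalently $p1=01^{M-1}$.
\end{proof}

\subsection{Changing one digit}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Let $N\ge2$ be one of the infinitely many positions of a zero in the
canonical expansion of $y$. Changing that digit to one gives the canonical
expansion of $y+2^{-N}\in(0,1/2)$. All the old paths remain, and there is a
new path consisting of $N$ threes followed by twos. Hence
$D(y+2^{-N})-D(y)\ge\lambda^N$, and the difference quotient is at least
$(4/3)^N$.
\end{proof}

\section{The graph and its dimensions}\label{sec:dim}

The first three subsections concern only the numbers
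$U(w)=\sum_jw_j\lambda^j$ for finite words $w$.

\subsection{Pairs of words}

\begin{lemma}\label{lem:pairs}
There is $c>0$ with the following property. For every $T>0$ there are an
integer $\ell\ge1$, a real number $t\ge\ell+T$, and at least $c2^\ell$
disjoint pairs $(v,v')$ of words of length $\ell$ such that
\[
 \lambda^t<U(v')-U(v)\le2\lambda^t .
\]
\end{lemma}

\begin{proof}
Take $\ell=3p$ with $p$ large, and let $S=\{U(v):|v|=\ell\}\subset[0,2]$.
If two words last differ at position $j$, then $3^j(U(v)-U(v'))$ is an
integer congruent to $\pm2^j$ modulo $3$, so it is nonzero. Thus $S$
consists of $8^p$ distinct multiples of $27^{-p}$.

For each integer $k$ with $2p<k\le5p$, choose a maximal family of disjoint
pairs of points of $S$ whose distance lies in $(2^{-k},2^{1-k}]$. Let $P_k$
be the set of points that it covers. For $2p\le k\le5p$ put
\[
 d_k(x)=\#\{j:k<j\le5p,\ x\in P_j\},\qquad
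 \sigma_k=\max_I\sum_{x\in S\cap I}8^{-d_k(x)},
\]
where $I$ runs over closed intervals of length $2^{-k}$. Since
$32^{-p}<27^{-p}$, we have $\sigma_{5p}=1$.

We claim that $\sigma_{k-1}\le\frac54\sigma_k$. Let $I$ have length
$2^{1-k}$. By maximality, any two points of $(S\cap I)\setminus P_k$ are
within $2^{-k}$ of each other. These points lie in one interval of length
$2^{-k}$, so they contribute at most $\sigma_k$ to the sum defining
$\sigma_{k-1}$. The points of $P_k\cap I$ lie in two such intervals and
have $d_{k-1}=d_k+1$, so they contribute at most $2\sigma_k/8$. This proves
the claim.

Cover $[0,2]$ by $2\cdot4^p$ intervals of length $2^{-2p}$. If $\bar d$ is
the mean of $d_{2p}$ over $S$, convexity gives
\[
 8^{-\bar d}\le8^{-p}\sum_{x\in S}8^{-d_{2p}(x)}
 \le8^{-p}\cdot2\cdot4^p\Bigl(\frac54\Bigr)^{3p}
 =2\Bigl(\frac{125}{128}\Bigr)^p .
\]
Hence $\sum_k|P_k|/|S|=\bar d\ge p\log_8(128/125)-1/3$. There are $3p$
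values of $k$, so for large $p$ one of them has $|P_k|\ge2c|S|$, with an
absolute constant $c>0$. Define $t$ by $\lambda^t=2^{-k}$. Then
$\lambda^{t-\ell}<(27/32)^p$, so $t-\ell\ge T$ when $p$ is large enough.
\end{proof}

\subsection{Chains of words}

An \emph{$r$-chain} is a finite sequence of words of the same length along
which $U$ increases at each step by an amount in $(r,3r]$.

\begin{lemma}\label{lem:chains}
Let $R\ge2$ be an integer and $\eta>0$. There is $r_0>0$ such that,
whenever $\lambda^n\le r\le r_0$, all but at most $\eta2^n$ of the words of
length $n$ can be partitioned into $r$-chains of $R$ words each.
\end{lemma}

\begin{proof}
Choose $g\ge1$ with $(1-c^{R-1})^g\le\eta$. Apply Lemma~\ref{lem:pairs}
repeatedly to obtain families of pairs with parameters $(\ell_i,t_i)$, for
$1\le i\le g(R-1)$, such that
\[
 t_1\ge\ell_1,\qquad t_{i+1}\ge\ell_{i+1}+t_i+1 .
\]
Put $r_0=\lambda^{\max t_i}$. Write $r=\lambda^t$, so that $t_i\le t\le n$,
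and put $s_i=\lfloor t-t_i\rfloor\ge0$. The $i$th \emph{window} is the set
of positions $s_i+1,\ldots,s_i+\ell_i$. The windows are disjoint and lie in
$\{1,\ldots,n\}$, because
\[
 s_1+\ell_1\le t\le n,\qquad s_{i+1}+\ell_{i+1}\le t-t_i-1<s_i .
\]
Let $(v,v')$ be a pair of the $i$th family. Replacing $v$ by $v'$ in the
$i$th window increases $U$ by $\lambda^{s_i}(U(v')-U(v))$. This lies in
$(r,3r]$, since $r\le\lambda^{s_i+t_i}<3r/2$.

Divide the windows into $g$ groups of $R-1$. In a given group, choose one
pair for each window. Fill each window with the first word of its pair, and
then switch to the second words one window at a time, in increasing order
of $i$. This gives a list of $R$ fillings of the group. Different choices
of pairs give disjoint lists. Call a filling \emph{good} if it is on one of
these lists. At least a proportion $c^{R-1}$ of the fillings of each group
are good.

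Given a word in which some group has a good filling, take the first such
group. Let its filling run through its list, and keep all other digits
fixed. The result is an $r$-chain of $R$ words containing the given word.
All its members have the same first good group, so they all produce this
same chain. The chains are therefore disjoint. Since the groups occupy
disjoint positions, the proportion of words left over is at most
$(1-c^{R-1})^g\le\eta$.
\end{proof}

\subsection{Evenly spread words}

\begin{proposition}\label{prop:spread}
Let $0<\eps<1$. For all large $n$ there is $W\subset\{0,1\}^n$ with
$|W|\ge2^{n-1}$ such that, for every interval $I$ of length $3\lambda^n$,
\begin{equation}\label{eq:spread}
 \#\{w\in W:U(w)\in I\}\le\lambda^{(1-\eps)n}|W| .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $a>11/\eps$ and put $R=a^a$, so that $a/R=R^{-(1-1/a)}$.
Take $r_0$ from Lemma~\ref{lem:chains} with $\eta=1/a$, and fix $k_0\ge1$
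with $R^{-k_0}\le r_0$. Let $J$ be the largest integer with
$R^{-J}\ge\lambda^n$.

A \emph{$k$-cell} is an interval $[iR^{-k},(i+1)R^{-k})$ with $i\in\Z$. Let
$N_k(w)$ be the number of words of length $n$ whose value under $U$ lies in
the same $k$-cell as $U(w)$. Say that $w$, and its $k$-cell, are
\emph{crowded at level $k$} if
\[
 N_k(w)>\frac aR\,N_{k-1}(w).
\]
A $(k-1)$-cell contains at most $R/a$ crowded $k$-cells. The values of an
$R^{-k}$-chain of $R$ words lie in distinct $k$-cells and in at most four
$(k-1)$-cells. So at most $4R/a$ of these $R$ words are crowded at level
$k$. By Lemma~\ref{lem:chains}, for each $k$ with $k_0\le k\le J$, the
proportion of all words that are crowded at level $k$ is at most $5/a$.

Let $W$ be the set of words that are crowded at no more than $10J/a$ of
these levels. Markov's inequality gives $|W|\ge2^{n-1}$. The number
$N_k(w)$ does not increase with $k$, and it shrinks by a factor $a/R$ or
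better at each uncrowded level. Hence, for $w\in W$,
\[
 N_J(w)\le2^n\Bigl(\frac aR\Bigr)^{J-k_0-10J/a}
 \le C\,2^nR^{-(1-11/a)J}\le C'\,2^n\lambda^{(1-11/a)n},
\]
where $C$ and $C'$ do not depend on $n$. An interval of length $3\lambda^n$
meets at most four $J$-cells. So the left side of \eqref{eq:spread} is at
most $8C'\lambda^{(1-11/a)n}|W|$. This suffices for large $n$, as
$11/a<\eps$.
\end{proof}

\subsection{A measure on the graph, and coverings}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Fix a regular word $u$. By Propositions~\ref{prop:cyl} and~\ref{prop:D},
$\Gamma_D(u)$ is a bounded Borel set. Over each of the at most $2^N$ dyadic
intervals of length $2^{-N}$ in $I_u$, it is covered by
$O((2\lambda)^N)$ squares of side $2^{-N}$. The total is $O((8/3)^N)$, so
$\udimB\Gamma_D(u)\le s_*$.

For the lower bound, take $\eps$, $n\ge2$ and $W$ as in
Proposition~\ref{prop:spread}. The constants below may depend on these and
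on $u$. Let $\omega=w^1w^2\cdots$ be a concatenation of independent,
uniformly chosen words of $W$. We first show that, for every interval $I$,
\begin{equation}\label{eq:frostman}
 \mathbb P\bigl(U(\omega)\in I\bigr)\le C|I|^{1-\eps}.
\end{equation}
Suppose that $|I|\le\lambda^{nj}$ and $1\le i\le j$. We have
\[
 U(\omega)=U(w^1\cdots w^{i-1})+\lambda^{n(i-1)}\bigl(U(w^i)+\theta\bigr),
 \qquad 0\le\theta\le2\lambda^n .
\]
So the event $U(\omega)\in I$ confines $U(w^i)$ to an interval of length
$3\lambda^n$ determined by $w^1,\ldots,w^{i-1}$. Applying \eqref{eq:spread}
successively for $i=1,\ldots,j$ bounds the probability by
$\lambda^{(1-\eps)nj}$. Taking $j\ge0$ as large as possible gives
\eqref{eq:frostman} for $|I|\le1$, and the case $|I|>1$ is trivial.

Let $\mu$ be the law of the point $(X(u\omega),F(u\omega))$. Almost surely
$X(u\omega)$ is non-dyadic, so $\mu(\Gamma_D(u))=1$. Let $Q$ be an
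axis-parallel square of side $2^{-|u|-N}$, where $N=nk$. Write
$\omega=v\omega'$, with $v$ made of the first $k$ blocks. If the point lies
in $Q$, its first coordinate leaves at most three possibilities for $v$,
each of probability at most $|W|^{-k}\le2^{-(1-1/n)N}$. For each of them,
\eqref{eq:cyl} with $w=uv$ confines $U(\omega')$ to an interval of length
$O(2^{-N}/\lambda^N)=O((3/4)^N)$. Since $\omega'$ is independent of $v$ and
has the law of $\omega$, \eqref{eq:frostman} gives
\[
 \mu(Q)\le C\,2^{-(1-1/n)N}\Bigl(\frac34\Bigr)^{(1-\eps)N}=C\,2^{-sN},
 \qquad s=1-\frac1n+(1-\eps)\log_2\frac43 .
\]
The side lengths form a geometric sequence, so
$\mu(E)\le C'(\operatorname{diam}E)^s$ for all Borel sets of small
diameter. By the mass distribution principle, $\dimH\Gamma_D(u)\ge s$.
Letting $n\to\infty$ and then $\eps\to0$ gives $\dimH\Gamma_D(u)\ge s_*$.
This proves (i).

The countably many sets $\Gamma_D(u)$ with $u$ regular cover $\Gamma_D$.
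Hence
\[
 s_*\le\dimH\Gamma_D\le\dimP\Gamma_D=\udimMB\Gamma_D\le s_* .
\]
For $L\ge5$, part (ii) is the case $u=0^L$ of (i). For $L<5$, use
$\Gamma_{D,5}\subset\Gamma_{D,L}\subset\Gamma_D$.
\end{proof}

\section{H\"older exponents and their spectrum}\label{sec:holder}

\subsection{The exponent at a point}

\begin{proposition}\label{prop:exponent}
If $y\in\CC$, then $h_D(y)=h_*/\tau_2(y)$.
\end{proposition}

\begin{proof}
The numbers $\delta_n=\delta_n(y)$ are positive and nonincreasing, and they
tend to zero. For $z\ne y$ near $y$, choose $n$ with
$\delta_{n+1}\le|z-y|<\delta_n$. Then $n\to\infty$ as $z\to y$, and $y$ and
$z$ share their first $n$ digits. Proposition~\ref{prop:cyl} gives
$D(z)-D(y)=O(2^{-h_*n})$. If $\tau>\tau_2(y)$, then
$|z-y|\ge2^{-\tau(n+1)}$ for large $n$, so
$D(z)-D(y)=O(|z-y|^{h_*/\tau})$. Thus $h_D(y)\ge h_*/\tau_2(y)$. When
$\tau_2(y)=\infty$, this only requires $D$ to be bounded near $y$.

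Conversely, suppose that $|D(z)-D(y)|\le C|z-y|^h$ near $y$, with $h>0$.
Let $z_n\in2^{-n}\Z$ be nearest to $y$. For large $n$, the jump at $z_n$ is
at least $\lambda^n$ by \eqref{eq:jump}. Using the estimate at $z_n$ and at
points increasing to $z_n$, we get $\lambda^n\le2C\delta_n^h$. Taking
logarithms yields $h\tau_2(y)\le h_*$.
\end{proof}

\subsection{Level sets of the approximation exponent}

The next lemma is of classical Jarn\'ik--Besicovitch type. The usual
construction with prescribed digits proves it without mass transference.

\begin{lemma}\label{lem:levels}
For $1\le t\le\infty$, the set $E_t=\{y\in\CC:\tau_2(y)=t\}$ is uncountable
in every subinterval of $(0,1/2)$, and $\dimH E_t=1/t$. The set $E_1$ has
full Lebesgue measure.
\end{lemma}

\begin{proof}
Let $1<t'<t\le\infty$. If $\tau_2(y)\ge t$, then for infinitely many $n$
the point $y$ lies in one of $O(2^n)$ intervals of radius $2^{-t'n}$
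centered in $2^{-n}\Z$. Since $\sum_n2^{n-st'n}<\infty$ for $s>1/t'$,
letting $t'\to t$ gives
\begin{equation}\label{eq:upper}
 \dimH\{y\in\CC:\tau_2(y)\ge t\}\le1/t .
\end{equation}
In particular $\tau_2=1$ almost everywhere, which settles the case $t=1$.

Now let $t>1$, and fix a word $u$ starting with $0$. Put $t_k=t$ if $t$ is
finite, and $t_k=k+1$ otherwise. Choose integers $n_1>|u|$ and
$n_{k+1}>kt_kn_k$. Let $\mu$ be the law of the random point whose expansion
begins with $u$, has zeros at all positions in $\bigcup_k(n_k,t_kn_k]$, and
has independent fair digits elsewhere. This measure has no atoms, so it is
carried by $I_u\cap\CC$. Almost surely
$\delta_{n_k}\le2^{1-t_kn_k}$ for all $k$, and hence $\tau_2\ge t$. For
$t=\infty$ this shows that $E_t\cap I_u$ is uncountable, and
\eqref{eq:upper} completes the proof.

Let $t$ be finite. If $n_k\le n<n_{k+1}$ with $k\ge2$, the number of
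prescribed digits among the first $n$ is at most
\[
 |u|+tn_{k-1}+\min(n,tn_k)-n_k\le(1-1/t)n+o(n).
\]
So dyadic intervals of length $2^{-n}$ have measure at most
$2^{-n/t+o(n)}$. By the mass distribution principle, every Borel set of
positive $\mu$-measure has dimension at least $1/t$. Then \eqref{eq:upper}
shows that $\mu(\tau_2\ge t+1/j)=0$ for every $j\ge1$. Hence
$\mu(E_t\cap I_u)=1$ and $\dimH(E_t\cap I_u)=1/t$. Every subinterval
contains some $I_u$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Proposition~\ref{prop:exponent} gives the formula for $h_D$. It shows that
$h_D\le h_*$, and that $\{y\in\CC:h_D(y)=h\}=E_{h_*/h}$ for
$0\le h\le h_*$, where $h_*/0=\infty$. Now apply Lemma~\ref{lem:levels}.
\end{proof}

\section{Concluding remarks}

The only arithmetic used in the counting argument is the separation of the
values $U(v)$ at the start of Lemma~\ref{lem:pairs}. The statement of
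Proposition~\ref{prop:spread} is much weaker than the known theorems on the
Bernoulli convolution at $2/3$, since it discards up to half of the words
and allows a loss of $\lambda^{-\eps n}$. Neither concession affects the
dimension of the graph, and this is why counting is enough. For the same
reason the method says nothing about densities. In particular, it does not
address the conjecture in \cite{Li26} that the distribution of $D$ has a
square-integrable density.

\begin{thebibliography}{99}

\bibitem{BV} V.~Beresnevich and S.~Velani, \emph{A mass transference
principle and the Duffin--Schaeffer conjecture for Hausdorff measures},
Ann. of Math. (2) \textbf{164} (2006), 971--992.

\bibitem{CFMZ} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang, \emph{Absolute
continuity and sharp $L^r$ thresholds for rational Bernoulli convolutions},
arXiv:2612.33422.

\bibitem{Er} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull.
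Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{Fa} K.~Falconer, \emph{Fractal geometry: mathematical foundations
and applications}, 3rd ed., Wiley, 2014.

\bibitem{FH} D.-J.~Feng and H.~Hu, \emph{Dimension theory of iterated
function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

\bibitem{HMO} M.~Hirose, H.~Murahara and T.~Onozuka, \emph{Multiple
zeta-star values for indices of infinite length}, 2025.

\bibitem{Ho} M.~Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. (2) \textbf{180} (2014),
773--822.

\bibitem{KK25} S.~Kittle and C.~Kogler, \emph{Dimension of contracting on
average self-similar measures}, arXiv:2501.17795.

\bibitem{KK26} S.~Kittle and C.~Kogler, \emph{The exact overlaps conjecture
for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem{Li23} J.~Li, \emph{The topology of the set of multiple zeta-star
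values}, preprint, 2023.

\bibitem{Li26} J.~Li, \emph{The derivative function of the zeta-star
correspondence}, arXiv:2609.31249.

\bibitem{LZ} J.~Li and H.~Zhao, \emph{The fibers of the right derivative of
the zeta-star correspondence}, arXiv:2612.48200.

\bibitem{MS} I.~D.~Morris and P.~Shmerkin, \emph{On equality of Hausdorff
and affinity dimensions, via self-affine measures on positive subsystems},
arXiv:1602.08789.

\bibitem{OA} OpenAI, \emph{The entropy-rate dimension formula for
self-similar measures on the line}, preprint 148, github.com/openai/math,
2026.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski, \emph{On the Hausdorff
dimension of some fractal sets}, Studia Math. \textbf{93} (1989), 155--186.

\bibitem{Sh} P.~Shmerkin, \emph{On Furstenberg's intersection conjecture,
self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math.
(2) \textbf{189} (2019), 319--391.

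\bibitem{Va} P.~P.~Varj\'u, \emph{Absolute continuity of Bernoulli
convolutions for algebraic parameters}, J. Amer. Math. Soc. \textbf{32}
(2019), 351--397.

\end{thebibliography}

\end{document}
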